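\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{dem}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\wG}{\widetilde G}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Landau-Zener kinetics: energy transfers through conical crossings over long times.}
\author{Claude}
\date{Autonomous unpublished manuscript}
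\maketitle

{\small{\bf Abstract}: {\it We study a semiclassical Schr\"odinger operator with a matrix-valued potential whose eigenvalues cross in codimension two, for mixed states coupled to a heat bath. We prove that, over times of order $\eps^{-1/2}$, the populations of the modes obey a closed system of rate equations. The rates are thermal averages of Landau-Zener probabilities and do not depend on the strength $\gamma$ of the coupling. The result covers generic real symmetric potentials of any size in any dimension, as well as conjoint crossings such as the pseudo Jahn-Teller one. It holds whenever $\sqrt\eps\ll\gamma\leq1$, and this lower bound is optimal.}}

\section{Introduction}

This article deals with the equation
\begin{equation}\label{eq:main}
\partial_t\rho^\eps=L\rho^\eps:=-\frac i\eps[H,\rho^\eps]+\gamma D\rho^\eps,\qquad H=-\frac{\eps^2}2\Delta_q+V(q),
\end{equation}
for a nonnegative trace class operator $\rho^\eps(t)$ on $L^2(\R^d,\C^N)$, with $d,N\geq2$. The potential is smooth, Hermitian, and of the form
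$$V(q)=\tfrac12|q|^2\,\Id+V_1(q),\qquad \partial^\alpha V_1\ \text{ bounded for all }|\alpha|\geq1 .$$
We write $\op(b)$ for the semiclassical Weyl quantization of a symbol $b(z)$, $z=(q,p)$. We write $\Tr$ for $(2\pi\eps)^d$ times the operator trace, so that $\Tr(\op(a)\op(b))=\int\tr(ab)\,dz$. A \emph{state} is an operator $\rho\geq0$ with $\Tr\rho=1$; its Weyl symbol $W$ is its Wigner function. On symbols, $D$ acts by
\begin{equation}\label{eq:D}
DW=\beta^{-1}\Delta_pW+{\rm div}_p(pW)+\frac{\beta\eps^2}{16}\Delta_qW .
\end{equation}
The inverse temperature $\beta>0$ is fixed, and the friction $\gamma\in[0,1]$ may depend on $\eps$.

For $\gamma=0$, \eqref{eq:main} is the Schr\"odinger equation for the nuclei of a molecule with $N$ electronic levels. The operator $D$ is the Caldeira-Leggett model of a heat bath \cite{CL}, including the small last term which puts it in Lindblad form \cite{BP,Lin}. It acts on the nuclei only. Let $\lambda_1(q)\leq\dots\leq\lambda_N(q)$ be the eigenvalues of $V(q)$ and $\Pi_j(q)$ the eigenprojectors. We want to describe the populations $\Tr(\Pi_j\rho^\eps(t))$.

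\medskip

The passage through a conical crossing is well understood. It has been analyzed for wave packets in \cite{Ha,FGH,Cu}, for two-scale Wigner measures in \cite{FG}, and through normal forms in \cite{CdV}. The surface hopping semigroups of \cite{LT,FL} rest on these ideas. Fermanian Kammerer and Rousse \cite{FR} computed the transfers at a conjoint crossing of three modes, for the pseudo Jahn-Teller potential. All these results concern bounded times, and in all of them transitions affect only trajectories which come within $O(\sqrt\eps)$ of the crossing set.

For a state spread out in phase space, these trajectories carry a mass $O(\sqrt\eps)$ per unit time. A transfer of order one therefore takes a time $\eps^{-1/2}$, far beyond the Ehrenfest time. It is this slow relaxation which defines the rate of a radiationless transition. Following Teller \cite{Te}, the statistical theories of chemistry predict such rates by averaging Landau-Zener probabilities over an equilibrium distribution (see \cite{Ni,DL}). They postulate that each mode stays in equilibrium, even in the thin tubes of trajectories which lead to the crossing, and that the modes arrive there without coherence. To our knowledge, the resulting rate equations have not been derived from a quantum dynamics with conical crossings.

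\medskip

We derive them here from \eqref{eq:main}, for any number of modes and with no hypothesis on the classical flows. The bath may vanish in the limit, provided $\gamma\gg\sqrt\eps$, and $\gamma$ does not appear in the rates. Some coupling is needed: for the potential of \cite{FR} with a harmonic confinement, the rate equations are false when $\gamma=O(\sqrt\eps)$.

That decoherence extends the classical limit beyond the Ehrenfest time was proved for smooth scalar Hamiltonians in \cite{HRR,GZ,Li}, and for subelliptic diffusions in \cite{Sm}. The limit in those works is a classical Fokker-Planck equation. In our problem, the classical Fokker-Planck equations of the modes are uncoupled and have singular forces, and the effect to be computed is the accumulated quantum correction to them.

\medskip

The theorem is stated in Section~\ref{sec:result}. In Section~\ref{sec:eq} we prove that each mode is in equilibrium at the macroscopic scale. In Section~\ref{sec:flux} we express the flux between the modes through a two-scale Wigner function, in the spirit of \cite{FG,FR}. The main step is Section~\ref{sec:in}, which proves the two postulates above at the scale $\sqrt\eps$. Both follow from one estimate on the \emph{square} of the deviation from equilibrium, which is a subsolution by complete positivity. The proof is completed in Section~\ref{sec:end}.

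\section{Main result}\label{sec:result}

We first describe the crossings. Set
$$g(q)=\Big(\sum_{j<k}(\lambda_j(q)-\lambda_k(q))^{-2}\Big)^{-1/2},\qquad S=\{g=0\}.$$
The function $g$ is comparable to the smallest gap and is smooth outside the crossing set $S$. We call $x\in S$ \emph{conical} if, near $x$, the set $S$ is a submanifold of codimension $2$, the multiplicities of the eigenvalues are constant along $S$, and $g\geq c\dist(\cdot,S)$ for some $c>0$. Any number of modes may meet at such a point. Let $S_c$ be the set of conical points and $d\sigma$ its surface measure. Other points are allowed if they are negligible in the following sense.

\medskip
\noindent{\bf Assumption (A).} {\it For some $m_0$, the measures $v_r=r^{-2}{\bf 1}_{g<r}\jp q^{-m_0}dq$, $0<r\leq1$, have bounded total mass. For every $\theta>0$ there is a compact set $\mathcal K$, disjoint from $S\setminus S_c$, such that $\limsup_{r\to0}v_r(\R^d\setminus\mathcal K)\leq\theta$.}

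\medskip
We show in the Appendix that (A) holds, for all $d$ and $N$, if $V$ is real symmetric and generic and $g$ is bounded below outside a compact set. Such potentials may have triple crossings which are not conical.

Let $x\in S_c$, let $N_x$ be the normal plane to $S$ at $x$, and let $\Pi^\kappa(x)$ be the projectors onto the distinct eigenspaces of $V(x)$. For $y\in N_x$ we put
$$V_x(y)=\sum_\kappa\Pi^\kappa(x)\,\big(y\cdot\nabla V(x)\big)\,\Pi^\kappa(x).$$
For $y\neq0$, each block of $V_x(y)$ has simple eigenvalues. By perturbation theory, the limits
$$\Pi_j(x,y)=\lim_{t\to0^+}\Pi_j(x+ty),\qquad g_x(y)=\lim_{t\to0^+}t^{-1}g(x+ty)$$
exist in the $C^\infty$ sense in $y\neq0$, and the $\Pi_j(x,y)$ are the eigenprojectors of these blocks. Given $p\in\R^d$ with normal component $p^\perp\neq0$, choose a unit vector $e\in N_x$ orthogonal to $p^\perp$. The Landau-Zener system with impact parameter $\eta\in\R$ is
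\begin{equation}\label{eq:LZ}
i\partial_sU=V_x(y(s))\,U,\qquad U(0)=\Id,\qquad y(s)=\eta e+sp^\perp .
\end{equation}
By Lemma~\ref{lem:LZ} below, the limits $\Pi_j^\pm=\lim_{s\to\pm\infty}U(s)^*\Pi_j(x,y(s))U(s)$ exist. The probability of a transition from $k$ to $j$ is
$$T_{jk}(x,p,\eta)=\tr(\Pi_j^+\Pi_k^-).$$
This matrix is doubly stochastic, and $T_{jk}=0$ unless $\lambda_j(x)=\lambda_k(x)$. Finally, with $E_j(q,p)=\frac12|p|^2+\lambda_j(q)$, we define for $j\neq k$
\begin{equation}\label{eq:K}
Z_j=\int_{\R^{2d}}e^{-\beta E_j}dz,\qquad
K_{jk}=\int_{S_c}\int_{\R^d}\int_\R T_{jk}(x,p,\eta)\,e^{-\beta E_j(x,p)}\,|p^\perp|\,d\eta\,dp\,d\sigma(x).
\end{equation}

\begin{theo}\label{theo:main}
Assume {\rm (A)}, and let $\gamma\leq1$ satisfy $\gamma/\sqrt\eps\to\infty$. Let $\rho^\eps(0)$ be states whose operator norms and energies $\Tr(H\rho^\eps(0))$ are bounded, and such that $\Tr(\Pi_j\rho^\eps(0))\to n_j(0)$ for each $j$. Then the $K_{jk}$ are finite and
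$$\Tr\big(\Pi_j\,\rho^\eps(\tau/\sqrt\eps)\big)\longrightarrow n_j(\tau)\qquad\text{as }\eps\to0,$$
locally uniformly in $\tau\geq0$, where
\begin{equation}\label{eq:rate}
\frac{dn_j}{d\tau}=\sum_{k\neq j}K_{jk}\Big(\frac{n_k}{Z_k}-\frac{n_j}{Z_j}\Big).
\end{equation}
Moreover, the Wigner function of $\rho^\eps(\tau/\sqrt\eps)$ converges to $\sum_jn_j(\tau)Z_j^{-1}e^{-\beta E_j}\Pi_j$ in the sense of distributions on $(0,\infty)\times\R^{2d}$.
\end{theo}

Thus the rate of transfer from $k$ to $j$ is $\sqrt\eps\,K_{jk}/Z_k$. The bound on the operator norm is the quantum form of a bounded phase space density. It holds for thermal states transferred to an excited mode, and it excludes single wave packets. No preparation of the data with respect to the modes is required.

The rates are explicit in the classical models. Consider first
$$V=\begin{pmatrix}v+w_1&w_2\\ w_2&v-w_1\end{pmatrix},$$
where $w=(w_1,w_2)$ is a submersion on $S$. The Landau-Zener formula gives
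$$K_{12}=K_{21}=\int\delta(w(q))\,|dw(q)p|^{3/2}\,e^{-\beta(|p|^2/2+v(q))}\,dq\,dp .$$
Next, take $d=2$ and the confined pseudo Jahn-Teller potential
\begin{equation}\label{eq:PJT}
V(q)=\frac{|q|^2}2\,\Id+\begin{pmatrix}q_1&0&q_2/\sqrt2\\0&-q_1&q_2/\sqrt2\\ q_2/\sqrt2&q_2/\sqrt2&0\end{pmatrix},
\end{equation}
whose modes we label $-,0,+$. It satisfies (A). By \cite{FR}, $T_{+-}=T_{-+}=T^2$ and $T_{\pm0}=T_{0\pm}=2T(1-T)$, with $T=e^{-\pi\eta^2/(2|p|)}$ in our normalization of $\eta$. Hence
$$K_{+-}=K_{-+}=\int_{\R^2}|p|^{3/2}e^{-\beta|p|^2/2}dp,\qquad K_{\pm0}=K_{0\pm}=2(\sqrt2-1)\,K_{+-}.$$
The upper mode therefore decays directly to the lower one more often than to the middle one, in a ratio which does not depend on the temperature. This example also shows that the condition on $\gamma$ is optimal.

\begin{prop}\label{prop:sharp}
Let $V$ be given by \eqref{eq:PJT} and $0\leq\gamma\leq C\sqrt\eps$. There are data as in Theorem~\ref{theo:main}, with $n_+(0)=1$, such that $\liminf_{\eps\to0}\Tr(\Pi_+\rho^\eps(\tau/\sqrt\eps))\geq1-C'\tau^2$. Since \eqref{eq:rate} gives $n_+'(0)<0$, the conclusion of Theorem~\ref{theo:main} fails.
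\end{prop}

We do not identify the limit in the critical regime $\gamma\sim\sqrt\eps$, and we give no rate of convergence in Theorem~\ref{theo:main}.

\section{Equilibrium on each mode}\label{sec:eq}

Until the Appendix, the hypotheses of Theorem~\ref{theo:main} are in force and $\eps$ is small. We denote by $\|\cdot\|$ the operator norm and by $\|\cdot\|_1,\|\cdot\|_2$ the Schatten norms defined with $\Tr$, so that $\|\op(b)\|_2=\|b\|_{L^2}$. Matrices carry the Hilbert-Schmidt norm, and $\{\cdot,\cdot\}$ is the anticommutator. We use the standard calculus in the classes $S(\jp z^k)$ of symbols whose derivatives are all $O(\jp z^k)$, see \cite{DS,Zw}.

Let $\hat q,\hat p$ be the position and momentum operators and $A_l=\hat q_l+\frac{i\beta\eps}4\hat p_l$. Expanding the products shows that \eqref{eq:D} means
\begin{equation}\label{eq:lind}
DX=\frac2{\beta\eps^2}\sum_{l=1}^d\Big(A_lXA_l^*-\frac12\{A_l^*A_l,X\}\Big)-\frac i{4\eps}[\hat q\cdot\hat p+\hat p\cdot\hat q,X].
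\end{equation}
The solution operators $\Pp_t$ of \eqref{eq:main} form a semigroup of completely positive, trace preserving maps. They preserve the operators with Schwartz kernel, and $\|\Pp_tX\|\leq e^{\gamma dt}\|X\|$. Indeed, these properties hold for the unitary evolution and for the explicit Gaussian semigroup $e^{\gamma tD}$, for which $D(\Id)=d\,\Id$. For fixed $\eps$, both grow at most like $e^{Ct}$ in each weighted Sobolev norm of the symbol, so the properties pass to $\Pp_t$ by Trotter's formula (compare \cite{GZ}). The Kadison-Schwarz inequality \cite{Ch} states that $\Psi(X)^2\leq\|\Psi\|\,\Psi(X^2)$ for a completely positive map $\Psi$ and $X=X^*$. It gives
\begin{equation}\label{eq:KS}
(\Pp_tX)^2\leq e^{\gamma dt}\,\Pp_t(X^2).
\end{equation}

\subsection{Test symbols}

Fix a large constant $c_0$ and put $H_0=H+c_0\geq1$. Let $\varphi_z$ be the coherent state whose Wigner function is $\Phi(\cdot-z)$, where
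$$\Phi(q,p)=(\pi\eps)^{-d}\exp\big(-\eps^{-6/5}|q|^2-\eps^{-4/5}|p|^2\big).$$
The Husimi function of $X=\op(W)$ is the $N\times N$ matrix $X^\flat(z)=\langle\varphi_z|X|\varphi_z\rangle=(W*\Phi)(z)$. If $X=X^*$, then $(X^2)^\flat\geq(X^\flat)^2$. We set $\tilde\partial=(\eps^{3/5}\partial_q,\eps^{2/5}\partial_p)$, and we write $b=O_1(\theta)$ if $\|\tilde\partial^\alpha b\|_{L^1}\leq C_\alpha\theta$ for all $\alpha$.

\begin{lem}\label{lem:test}
Let $k\geq0$ be an integer. There are $n,C$ such that, if $\|H_0^kXH_0^k\|\leq1$, then
$$|\Tr(X\op(b))|\leq C\sum_{|\alpha|\leq n}\int\jp z^{-4k}|\tilde\partial^\alpha b|\,dz .$$
\end{lem}

\begin{dem}
The trace equals $(2\pi\eps)^{-d}\iint\tr\big(\langle\varphi_z|X|\varphi_{z'}\rangle\langle\varphi_{z'}|\op(b)|\varphi_z\rangle\big)dz\,dz'$. The first factor is $O(\jp z^{-2k}\jp{z'}^{-2k})$. Up to a phase, the second one is $\int b(\zeta)\Phi(\zeta-\frac{z+z'}2)e^{i\omega(\zeta,z-z')/\eps}d\zeta$, where $\omega$ is the symplectic form. Each integration by parts with $\tilde\partial$ gains a factor $(1+\eps^{-3/5}|q-q'|+\eps^{-2/5}|p-p'|)^{-1}$. A high power of this factor has integral $O(\eps^d)$ in $z-z'$, and the estimate follows.
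\end{dem}

Let $L^*$ be the transpose of $L$ for the pairing $\Tr(XB)$. If $\xi$ is the Fourier variable of $p$, the symbol of $[V,\op(b)]$ has Fourier transform $V(q-\eps\xi/2)\hat b-\hat b\,V(q+\eps\xi/2)$. By Taylor's formula, $L^*$ acts on symbols by
\begin{equation}\label{eq:Lstar}
L^*b=\frac i\eps[V,b]+L_0^*b+\eps R(b),\qquad L_0^*b=p\cdot\nabla_qb-\tfrac12\{\nabla V,\nabla_pb\}+\gamma D^*b,
\end{equation}
where $D^*=\beta^{-1}\Delta_p-p\cdot\nabla_p+\frac{\beta\eps^2}{16}\Delta_q$. The remainder $R(b)$ is obtained from $\nabla_p^2b$ by left and right Fourier multipliers $\mu(q,\eps\xi)$, where $\mu$ and all its derivatives are bounded. The function $\mu(q,\eps\xi)\jp{\eps^{2/5}\xi}^{-2d}$ is the Fourier transform of a function bounded in $L^1(dp)$. Therefore $\nabla_p^2b=O_1(\theta)$ implies $R(b)=O_1(\theta)$.

To a scalar symbol $a$ supported outside $S$, we attach a symbol on the mode $k$ which includes the first superadiabatic correction (see \cite{Teu}). The matrix
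$$\Omega=a\,p\cdot\nabla\Pi_k-\nabla_pa\cdot\big(\tfrac12\{\nabla V,\Pi_k\}-\Pi_k\nabla\lambda_k\big)$$
satisfies $\Pi_j\Omega\Pi_j=0$ for all $j$. We put
$$c_k[a]=i\sum_{j\neq l}\frac{\Pi_j\Omega\Pi_l}{\lambda_j-\lambda_l},\qquad b_k[a]=a\Pi_k+\eps c_k[a].$$
Then $i[V,c_k[a]]=-\Omega$, and \eqref{eq:Lstar} gives
\begin{equation}\label{eq:adiab}
L^*b_k[a]=(L_k^*a)\Pi_k+\eps L_0^*c_k[a]+\frac{\gamma\beta\eps^2}{16}\Delta_q(a\Pi_k)+\eps R(b_k[a]).
\end{equation}
Here $L_k^*=p\cdot\nabla_q-\nabla\lambda_k\cdot\nabla_p+\gamma(\beta^{-1}\Delta_p-p\cdot\nabla_p)$ is the generator of the Langevin dynamics on the mode $k$. With $g_1=\min(g,1)$, perturbation theory gives, for $|\alpha|\geq1$,
\begin{equation}\label{eq:der}
|\partial^\alpha\Pi_j|\leq C_\alpha g_1^{-|\alpha|},\qquad|\partial^\alpha g|+|\partial^\alpha(\lambda_j-\tfrac12|q|^2)|\leq C_\alpha g_1^{1-|\alpha|}.
\end{equation}

\subsection{A supersolution}

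Let $h=\frac12|p|^2+V(q)$ and $G=e^{-\beta H}$. By the functional calculus,
\begin{equation}\label{eq:G}
G=\op(e^{-\beta h}+\eps r),\qquad r\text{ bounded in the Schwartz space.}
\end{equation}
(The Helffer-Sj\"ostrand formula \cite[Chapter 8]{DS} gives this with $r\in S(1)$ for any Schwartz function of $H$; the decay follows by writing $G=H_0^{-n}(H_0^nG)$.) The operator $G$ is only approximately stationary. We correct it by means of the usual Lyapunov function of the Langevin equation. Fix an integer $m$, large in terms of $d$ and $m_0$, and set
$$\widetilde H=H_0+\frac\gamma4(\hat q\cdot\hat p+\hat p\cdot\hat q),\qquad J=\widetilde H^{-2m}.$$
Since $\gamma\leq1$, the symbol $\tilde h$ of $\widetilde H$ is elliptic in $S(\jp z^2)$, and $cH_0^{-2m}\leq J\leq CH_0^{-2m}$.

\begin{lem}\label{lem:super}
For a suitable constant $C_1$, the operator $\wG=G+C_1\eps J$ satisfies $L\wG\leq C\gamma\eps\,\wG$. Consequently $\Pp_t\wG\leq e^{C\gamma\eps t}\,\wG$.
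\end{lem}

\begin{dem}
Since $\nabla\tilde h\in S(\jp z)$, the symbol $f$ of $J$ equals $\tilde h^{-2m}$ modulo $S(\jp z^{-4m-2})$. Since $z\cdot\nabla\tilde h-2\tilde h\in S(\jp z)$, the symbols $z\cdot\nabla f+4mf$ and $\nabla f$ belong to $S(\jp z^{-4m-1})$. As $J$ commutes with $\widetilde H$, the symbol of $-\frac i\eps[H,J]$ is $\frac\gamma2(q\cdot\nabla_q-p\cdot\nabla_p)f$. Adding $\gamma Df$, we get
$$LJ=\gamma\big((d-2m)J+B\big),\qquad B\in\op S(\jp z^{-4m-1}).$$
The operator $B'=H_0^mBH_0^m$ has its symbol in $S(\jp z^{-1})$. Hence $B'^2\leq CH_0^{-1}$ and $B'\leq CH_0^{-1/2}$. Therefore $B\leq CH_0^{-2m-1/2}\leq J+C'G$, and $LJ\leq-\gamma J+C'\gamma G$.

The first two terms of \eqref{eq:D} annihilate $e^{-\beta h}$. By \eqref{eq:G}, $LG=\gamma DG\leq C_1\gamma\eps J$ for some $C_1$. Adding the two inequalities gives the first claim. For $m$ large, $\wG$ is a limit of operators with Schwartz kernel in the graph norm of $L$ on the trace class. We may thus differentiate $e^{-C\gamma\eps t}\Pp_t\wG$, and the derivative is nonpositive.
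\end{dem}

We call a family of self-adjoint operators $X$ \emph{dominated} if $\pm X\leq C\wG$, that is, if $X=\wG^{1/2}X'\wG^{1/2}$ with $\|X'\|\leq C$. Lemma~\ref{lem:test} then applies with $k=m$. Note that $\Tr\wG\leq C$ and $\wG\geq c\eps H_0^{-2m}$. For fixed $\eps$, $\wG^{-1}$ preserves the Schwartz space, because $\wG u=v$ gives $C_1\eps u=\widetilde H^{2m}(v-Gu)$.

\subsection{The dissipation estimate}

Time averages of $\rho^\eps$ will solve a stationary problem. From here to the end of Section~\ref{sec:in}, we consider two families $X,Y$ such that
\begin{equation}\label{eq:stat}
X\text{ and }Y\text{ are dominated, have Schwartz kernels, and}\quad LX=\sqrt\eps\,Y .
\end{equation}
We extract subsequences in $\eps$ freely.

\begin{prop}\label{prop:eq}
Let $W$ be the symbol of $X$. Then $\nabla_pW$ is bounded in $L^2$, and there are real numbers $f_1,\dots,f_N$ such that $W\to\sum_jf_je^{-\beta E_j}\Pi_j$ in $L^2(\R^{2d})$.
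\end{prop}

\begin{dem}
{\bf First step: the momentum distribution.} Put $\Xi=X\wG^{-1}$. By \eqref{eq:lind}, Lindblad's dissipation function \cite{Lin} is
$$L^*(\Xi^*\Xi)-L^*(\Xi^*)\,\Xi-\Xi^*L^*(\Xi)=\frac{2\gamma}{\beta\eps^2}\sum_l[A_l,\Xi]^*[A_l,\Xi].$$
We multiply by $\wG$ and take the trace. By Lemma~\ref{lem:super} and \eqref{eq:stat},
\begin{align*}
\frac{2\gamma}{\beta\eps^2}\sum_l\big\|[A_l,\Xi]\wG^{1/2}\big\|_2^2&=\Tr\big(\Xi(L\wG)\Xi^*\big)-2\,{\rm Re}\Tr(\Xi\,LX)\\
&\leq C\gamma\eps\Tr(X\wG^{-1}X)+2\sqrt\eps\,|\Tr(X\wG^{-1}Y)|\leq C\sqrt\eps .
\end{align*}
Next we write
$$[A_l,X]+i\beta\eps X\hat p_l=[A_l,\Xi]\wG+\Xi\big([A_l,\wG]+i\beta\eps\wG\hat p_l\big).$$
By \eqref{eq:G}, the last parenthesis belongs to $\eps^2\op S(\jp z^{-4m+1})$. Since $\|\Xi H_0^{-m}\|\leq C\eps^{-1/2}$, the last term has $\|\cdot\|_2$ norm $O(\eps^{3/2})$. The symbol of the left-hand side is
$$i\eps(\partial_{p_l}+\beta p_l)W-\frac{\beta\eps^2}4\partial_{q_l}W .$$
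As $W$ is Hermitian, these two terms are its anti-Hermitian and Hermitian parts. Therefore
\begin{equation}\label{eq:diss}
\|(\nabla_p+\beta p)W\|_{L^2}+\|\eps\nabla_qW\|_{L^2}\leq C(\sqrt\eps/\gamma)^{1/2}+C\sqrt\eps\longrightarrow0 .
\end{equation}
Let $\mm(p)=e^{-\beta|p|^2/2}$. The spectral gap of the harmonic oscillator gives $W=\mm(p)F(q)+W'$, where $F$ is bounded in $L^2$ and $W'$, $pW'$, $\nabla_pW'$ tend to $0$ in $L^2$. In particular $\nabla_pW$ is bounded in $L^2$.

{\bf Second step: the position distribution.} The equation $LX=\sqrt\eps Y$ reads
\begin{equation}\label{eq:W}
p\cdot\nabla_qW+\frac i\eps[V,W]-\tfrac12\{\nabla V,\nabla_pW\}=\frac{\gamma\beta\eps^2}{16}\Delta_qW+o(1)\quad\text{in }L^2(dq;H^{-1}(dp)).
\end{equation}
The symbol $\eps^2\Delta_qW$ is bounded in $L^2$ because $X$ is dominated, and it tends to $0$ weakly. Multiply \eqref{eq:W} by $\eps\mm(p)$ and integrate in $p$. By \eqref{eq:diss}, we obtain $[V,F]\to0$ in $L^2_{\rm loc}$.

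Now multiply \eqref{eq:W} by $p_l\mm(p)\Pi_j(q)$, take the trace, and integrate in $p$. The commutator disappears. On compact subsets of $\R^d\setminus S$, the function $F_j=\tr(\Pi_jF)$ satisfies $\partial_lF_j=u_l+{\rm div}_q\,u_l'$, where $u_l$ is bounded in $L^2$, and $u_l'$, which is a moment of $W'$, tends to $0$ in $L^2$. Taking Fourier transforms after a cutoff, we see that $F_j$ is relatively compact in $L^2_{\rm loc}(\R^d\setminus S)$. Hence $F$ converges in this space to a matrix $\sum_jF_j^0\Pi_j$.

We pass to the limit in the trace of \eqref{eq:W} against $\Pi_j$. Since $\tr(\Pi_k\nabla\Pi_j)=0$, this gives $\nabla F_j^0+\beta F_j^0\nabla\lambda_j=0$ outside $S$. The gaps are Lipschitz, so by (A) the $r$-neighbourhood of a bounded part of $S$ has volume $O(r^2)$. Thus $S$ has zero $(d-1)$-dimensional measure, and $\R^d\setminus S$ is connected. We conclude that $F_j^0=f_je^{-\beta\lambda_j}$ with $f_j$ constant.

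It remains to check that no $L^2$ mass escapes to $S$ or to infinity. Let $\theta\in C_c^\infty(\R^d\setminus S)$ be real. We have $X^2\leq C\wG$, so Lemma~\ref{lem:test} gives
$$\|(1-\theta(\hat q))X\|_2^2\leq C\int(1-\theta(q))^2\jp z^{-4m}dz+o(1).$$
The symbol of $(1-\theta(\hat q))X$ differs from $(1-\theta)W$ by $O(\eps\|\nabla_pW\|_{L^2})$ in $L^2$. Letting $\theta$ increase to $1$ ends the proof.
\end{dem}

\section{The flux through the crossing set}\label{sec:flux}

We fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\subsection{The Landau-Zener system}

Let $\alpha(x)$ be the area of $\{y\in N_x:g_x(y)<1\}$. By (A) and Fatou's lemma,
\begin{equation}\label{eq:alpha}
\int_{S_c}\alpha(x)\jp x^{-m_0}d\sigma(x)<\infty .
\end{equation}

\begin{lem}\label{lem:LZ}
The limits $\Pi_j^\pm$ exist and the $K_{jk}$ are finite. With $\chi_M(s)=\chi(g_x(y(s))/M)$ and $M\geq1$,
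\begin{equation}\label{eq:LZflux}
\int_\R\Big|\Pi_j^+-\Pi_j^--\int_\R\chi_M'(s)\,U(s)^*\Pi_j(x,y(s))U(s)\,ds\Big|\,|p^\perp|\,d\eta\leq\frac{C|p|^2\alpha(x)}M .
\end{equation}
\end{lem}

\begin{dem}
Write $\Pi_j=\Pi_j(x,y(s))$. The matrix $\partial_s\Pi_j$ acts within one block of $V_x$ and has no diagonal part. Dividing its entries by the gaps, we find $B(s)$ such that
$$i[V_x,B]=-\partial_s\Pi_j,\qquad|B|\leq C|p|g_x^{-2},\qquad|\partial_sB|\leq C|p|^2g_x^{-3}.$$
The constants do not depend on $x$, since $\nabla V_1$ is bounded. Then
$$\partial_s\big(U^*\chi_M(\Pi_j+B)U\big)=U^*\big(\chi_M'\Pi_j+\partial_s(\chi_MB)\big)U .$$
The right-hand side is integrable in $s$, so the limits exist. We have $|p^\perp|\,d\eta\,ds=dy$ and, by homogeneity, $\int_{g_x\geq M}g_x^{-3}dy=2\alpha(x)/M$. This gives \eqref{eq:LZflux}. Taking $M=1$, we get $\int|\Pi_j^+-\Pi_j^-|\,|p^\perp|\,d\eta\leq C\jp p^2\alpha(x)$. For $j\neq k$ we have $T_{jk}=\tr((\Pi_j^+-\Pi_j^-)\Pi_k^-)$, so $K_{jk}<\infty$ by \eqref{eq:alpha}.
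\end{dem}

\subsection{Regularized projectors}

For $\sqrt\eps\leq r\leq\frac12$ we put $\chi_r=\chi(g/r)$ and $B_j^r=\op(b_j[\chi_r])$.

\begin{lem}\label{lem:proj}
For every dominated family $X'$ with Schwartz kernels,
\begin{align}
\Tr(X'B_j^r)&=\Tr(X'\Pi_j)+O(r^2+\eps|\log\eps|),\label{eq:p1}\\
\Tr(X'L^*B_j^r)&=\Tr\big(X'\op((p\cdot\nabla\chi_r)\Pi_j)\big)+O(\eps/r).\label{eq:p2}
\end{align}
The first term on the right of \eqref{eq:p2} is $O(r)$.
\end{lem}

\begin{dem}
We use Lemma~\ref{lem:test} with $k=m$. By \eqref{eq:der}, the derivatives $\tilde\partial$ do not worsen the bounds below. We have $0\leq(1-\chi_r)\Pi_j\leq1-\chi_r$, and $\Tr(\wG(1-\chi_r))=O(r^2)$ by (A). Moreover $|c_j[\chi_r]|\leq C|p|g_1^{-2}{\bf 1}_{g\geq r}$.

In \eqref{eq:adiab}, $R$ vanishes because $b_j[\chi_r]$ is affine in $p$. The first term is $(p\cdot\nabla\chi_r)\Pi_j$, which is bounded by $C|p|r^{-1}{\bf 1}_{g\leq2r}$. The other two are bounded by $C\eps\jp z^2g_1^{-3}{\bf 1}_{g\geq r}$. Finally, by (A) and a dyadic decomposition, the integrals of $g_1^{-2}$ and $g_1^{-3}$ over $\{g\geq r\}$ with the weight $\jp z^{2-4m}$ are $O(|\log r|)$ and $O(1/r)$.
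\end{dem}

\subsection{The two-scale Wigner function}

Near $S_c$ we write $q=x+\sqrt\eps\,y$, with $x\in S_c$ and $y\in N_x$. The functions $X^\flat(x+\sqrt\eps y,p)$ are bounded. Let $\nu(x,y,p)$ be a local weak-$*$ limit; it satisfies $|\nu|\leq C\jp{(x,p)}^{-4m}$.

Let $b^\eps(x,y,p)$ be bounded in $C_c^\infty$ and converge to $b$. As a function of $(q,p)$, it satisfies $b^\eps=O_1(\eps)$ and $b^\eps-b^\eps*\Phi=O_1(\eps^{11/10})$. By Lemma~\ref{lem:test},
\begin{equation}\label{eq:two}
\eps^{-1}\Tr(X\op(b^\eps))\longrightarrow\int\tr(\nu b)\,d\sigma(x)\,dy\,dp .
\end{equation}

\begin{lem}\label{lem:transport}
For almost every $(x,p,\eta)$ there is a matrix $\nu_0$ such that $\nu(x,y(s),p)=U(s)\nu_0U(s)^*$ for almost every $s$.
\end{lem}

\begin{dem}
For $b^\eps$ as above, $\Tr(XL^*\op(b^\eps))=\sqrt\eps\Tr(Y\op(b^\eps))=O(\eps^{3/2})$. By \eqref{eq:Lstar}, $L^*b^\eps=\frac i\eps[V(x),b^\eps]+O_1(\sqrt\eps)$. Hence $[V(x),\nu]=0$.

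The projectors $\Pi^\kappa(x)$ extend to smooth spectral projectors $\Pi^\kappa(q)$ of $V(q)$ near $x$. If $\lambda^\kappa(x)$ are the corresponding eigenvalues, then $V(q)=\sum\lambda^\kappa(x)\Pi^\kappa(q)+\sqrt\eps\,V_x(y)+O(\eps)$. Take $b$ commuting with $V(x)$, and $b^\eps=\sum\Pi^\kappa(q)\,b\,\Pi^\kappa(q)$. Then
$$L^*b^\eps=\eps^{-1/2}\big(p^\perp\cdot\nabla_yb+i[V_x(y),b]\big)+O_1(\eps).$$
By \eqref{eq:two}, $p^\perp\cdot\nabla_y\nu=-i[V_x(y),\nu]$ in the sense of distributions, which is the claim.
\end{dem}

\section{The incoming state}\label{sec:in}

Proposition~\ref{prop:eq} says nothing by itself about $\nu$, which lives on a set of volume $O(\eps)$. We now determine $\nu$ completely.

\begin{prop}\label{prop:in}
For almost every $(x,p,\eta)$, we have $\nu_0=\sum_kf_k\,e^{-\beta E_k(x,p)}\,\Pi_k^-$.
\end{prop}

We fix a mode $k$ and put $X_k=X-f_kG$. We shall show that $X_k^2$ is small on the part of this mode which is about to enter the crossing. To do so, we follow a Gaussian observable backwards in time until it is at a macroscopic distance from $S$.

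Fix $x_*\in S_c$, a momentum $p_*$ with $p_*^\perp\neq0$, and $R_0>0$. Near $x_*$, write $S=\{w=0\}$, where $w$ is a submersion into $\R^2$. Let $\Uu$ be a small neighbourhood of $(x_*,p_*)$ in $S_c\times\R^d$. For $M$ large, set
$$\Oo=\{(x+\sqrt\eps y,p):\ (x,p)\in\Uu,\ |y+Mp^\perp|\leq R_0+2\}.$$
This set has volume $O(\eps)$. Let $\delta>0$ be small. Below, constants are independent of $M$ and $\delta$ unless indicated, and $o(1)$ refers to $\eps\to0$ with $M,\delta$ fixed.

For $z_0=(q_0,p_0)\in\Oo$ and $0\leq s\leq2\delta$, let $z(s)=(q(s),p(s))$ solve
$$q'=-p,\qquad p'=\nabla\lambda_k(q)+\gamma p,\qquad z(0)=z_0,$$
and put $r(s)=M\sqrt\eps+s$. The force is bounded, so $w(q(s))=-r(s)(dw(x_*)p_*+\varsigma)$, where $|\varsigma|$ is as small as we wish if $\Uu$, $\delta$ and $1/M$ are small. Hence $\dist(q(s),S)$ and $g(q(s))$ are comparable to $r(s)$. The Hessian $Q(s)=\nabla^2\lambda_k(q(s))$ satisfies $|Q|\leq C/r$.

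\subsection{A Gaussian observable}

Let $\Gamma(s,\cdot)$ be $e^{\gamma ds}$ times the normal density with mean $z(s)$ and covariance $\Sigma(s)$, where
$$\Sigma'={\sf A}\Sigma+\Sigma{\sf A}^T+\diag(0,2\gamma/\beta),\qquad{\sf A}=\begin{pmatrix}0&-1\\Q&\gamma\end{pmatrix},\qquad\Sigma(0)=\diag(\eps,\sqrt\eps).$$
This is the local harmonic approximation of Heller, used for scalar Lindblad equations in \cite{HRR}. It solves
\begin{equation}\label{eq:Gamma}
\partial_s\Gamma=p\cdot\nabla_q\Gamma-\big(\nabla\lambda_k(q(s))+Q(s)(q-q(s))+\gamma p\big)\cdot\nabla_p\Gamma+\gamma\beta^{-1}\Delta_p\Gamma .
\end{equation}

\begin{lem}\label{lem:cov}
Define $\ell(s)$ by $\ell^{-2}=\min\big(\eps^{-1/2}+s^2/\eps,\ (\gamma s)^{-1}\big)$. Then
$$c\,\diag(\eps+\gamma s^3,\ \ell^2)\leq\Sigma(s)\leq C\diag(\eps+\sqrt\eps s^2+\gamma s^3,\ \sqrt\eps+\gamma s).$$
Moreover $c\leq\ell^{-1}\leq C\eps^{-1/3}$ and $\gamma\ell^{-2}\leq C\eps^{-1/2}$.
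\end{lem}

\begin{dem}
Let $(u,v)'={\sf A}(u,v)$ on $[s',s]$. We have $\int|Q|\leq C|\log\eps|$ and $(t-s')|Q(t)|\leq C$. For $\delta$ small, this gives
$$\sup|v|\leq C\big(|v(s')|+|\log\eps|\,|u(s')|\big),\qquad|u(s)|\leq|u(s')|+(s-s')\sup|v| .$$
The upper bound follows from Duhamel's formula for $\Sigma$.

Now let $\xi=(\xi_q,\xi_p)$ solve the adjoint system $\xi_q'=-Q\xi_p$, $\xi_p'=\xi_q-\gamma\xi_p$. Then
$$\xi(s)\cdot\Sigma(s)\xi(s)=\eps|\xi_q(0)|^2+\sqrt\eps\,|\xi_p(0)|^2+\frac{2\gamma}\beta\int_0^s|\xi_p|^2dt .$$
As above, $\sup|\xi_q|\leq C(|\xi_q(0)|+|\log\eps|\,|\xi_p(0)|)$ and $|\xi_p(s)|\leq C(|\xi_p(0)|+s\sup|\xi_q|)$. So the first two terms dominate both $\eps|\xi_q(s)|^2$ and $(\eps^{-1/2}+s^2/\eps)^{-1}|\xi_p(s)|^2$. On $[s/2,s]$ we have $|Q|\leq C/s$, whence
$$\xi_p(t)=\xi_p(s)-(s-t)\xi_q(s)+O(\delta)\big(|\xi_p(s)|+s|\xi_q(s)|\big).$$
So the integral dominates $s|\xi_p(s)|^2+s^3|\xi_q(s)|^2$. This proves the lower bound. The two upper bounds on $\ell^{-1}$ follow from $\sqrt\eps\leq\gamma\leq1$, by comparing $s$ with $\eps^{1/6}$ and with $\eps^{1/4}$ respectively.
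\end{dem}

Let $\theta\in C_c^\infty(\R^d)$ take values in $[0,1]$, be equal to $1$ near $0$, and have small support. We set
$$a(s,z)=\Gamma(s,z)\,\theta\Big(\frac{q-q(s)}{r(s)}\Big),\qquad B_0=\op\big(\Gamma(0,\cdot)\,\Pi_k(q_0)\big).$$
On the support of $a(s)$, the gap $g$ is comparable to $r(s)$.

\begin{lem}\label{lem:back}
If $X'$ has a Schwartz kernel and $\|X'\|\leq1$, then uniformly in $z_0\in\Oo$ and $0\leq s\leq2\delta$,
$$\big|\Tr(\Pp_s(X')B_0)-\Tr\big(X'\op(a(s)\Pi_k)\big)\big|\leq C(M^{-1}+\delta)+o(1).$$
\end{lem}

\begin{dem}
By Lemma~\ref{lem:cov}, a derivative of $\Gamma$ costs a factor $\eps^{-1/2}$ in $q$ and $\ell^{-1}\leq C\eps^{-1/3}$ in $p$, times a polynomial which the Gaussian absorbs. In particular the derivatives $\tilde\partial$ cost nothing. The second moment of $(q-q(s))/r$ is $O(\vartheta)$, where $\vartheta=\eps r^{-2}+\sqrt\eps+\gamma s$.

We compare \eqref{eq:Gamma} with $L_k^*$. Since $|\nabla^3\lambda_k|\leq Cr^{-2}$, the error in the force contributes $O_1(\vartheta/\ell)$. The derivatives of the cutoff are supported in $|q-q(s)|\geq cr$ and contribute $O_1(\vartheta/r)$. Thus
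$$\partial_sa-L_k^*a=O_1(\vartheta/\ell+\vartheta/r).$$
Using also $\gamma s/\ell\leq\sqrt{\gamma s}$, we find
$$\int_0^{2\delta}\frac\vartheta\ell\,ds\leq C(\eps^{1/6}+\delta),\qquad\int_0^{2\delta}\frac\vartheta r\,ds\leq C(M^{-2}+\sqrt\eps\,|\log\eps|+\delta).$$

Next, $c_k[a]=O_1(r^{-2}+\eps^{-1/3}r^{-1})$ by \eqref{eq:der}. Each of $\partial_s$ and $L_0^*$ costs at most a further factor $\eps^{-1/2}$; this uses \eqref{eq:Gamma} and $\gamma\ell^{-2}\leq C\eps^{-1/2}$. The last two terms of \eqref{eq:adiab} are $O_1(\eps\ell^{-2})=O_1(\eps^{1/3})$. Hence $b(s)=b_k[a(s)]$ satisfies
$$\partial_sb-L^*b=O_1\big(\vartheta/\ell+\vartheta/r+\sqrt\eps\,r^{-2}+\eps^{1/6}r^{-1}+\eps^{1/3}\big).$$
The integral of this bound over $[0,2\delta]$ is at most $C(M^{-1}+\delta)+o(1)$. We also have
$$b(s)-a(s)\Pi_k=O_1(M^{-2}+\eps^{1/6}),\qquad a(0)\Pi_k-\Gamma(0)\Pi_k(q_0)=O_1(M^{-1}).$$
It remains to differentiate $t\mapsto\Tr(\Pp_{s-t}(X')\op(b(t)))$ and to apply Lemma~\ref{lem:test} without weight.
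\end{dem}

\subsection{A trace estimate away from the crossing}

The points $z(s)$ fill a thin tube around a hypersurface. This hypersurface is transverse to the momentum fibres, so that a bound on $\nabla_pW$ controls $W$ there.

\begin{lem}\label{lem:trace}
For $M$ and $\delta$ fixed,
$$\frac1\eps\int_\Oo\int_\delta^{2\delta}\big|\Tr\big(X_k^2\op(a(s)\Pi_k)\big)\big|\,ds\,dz_0\longrightarrow0 .$$
\end{lem}

\begin{dem}
{\bf First step: reduction to a scalar function.} By Proposition~\ref{prop:eq} and \eqref{eq:G}, the symbol of $X_k$ converges in $L^2$ to the bounded function $W_k=\sum_j(f_j-f_k)e^{-\beta E_j}\Pi_j$. Approximate $W_k$ in $L^2$ by uniformly bounded $C_c^\infty$ symbols. Since $\|X_k\|\leq C$, we see that the symbol $W^{(2)}$ of $X_k^2$ converges in $L^2$ to $W_k^2$. Also $\nabla_pW^{(2)}$ is bounded in $L^2$, since $\nabla_p$ corresponds to the derivation $-\frac i\eps[\hat q,\cdot]$. As $\Pi_kW_k^2=0$, the function $u=\tr(\Pi_kW^{(2)})$ tends to $0$ in $L^2$, and $\nabla_pu$ is bounded in $L^2$.

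For $\delta\leq s\leq2\delta$, Lemma~\ref{lem:cov} gives $c_\delta\gamma\leq\Sigma(s)\leq C_\delta\gamma$. So $a(s,z)\leq C_\delta'\Gamma_*(z-z(s))$, where $\Gamma_*$ is the centred normal density of covariance $C_\delta\gamma\,\Id$. The function $\tilde u=|u|*\Gamma_*$ has the same two properties as $u$. It suffices to prove that
\begin{equation}\label{eq:goal}
\frac1\eps\int_\Oo\int_\delta^{2\delta}\tilde u(z(s))\,ds\,dz_0\longrightarrow0 .
\end{equation}

{\bf Second step: transversality.} Let $\Oo_s$ be the image of $\Oo$ under $z_0\mapsto z(s)$. Let $e\in N_{x_*}$ be a unit vector orthogonal to $p_*^\perp$. We claim that
\begin{equation}\label{eq:transv}
(q,p)\in\Oo_{s_1},\quad(q,p+te)\in\Oo_{s_2},\quad\delta\leq s_1\leq s_2\leq2\delta\quad\Longrightarrow\quad\delta|t|+s_2-s_1\leq CM\sqrt\eps .
\end{equation}
Reversing time, we have two solutions of $q_i''=-\nabla\lambda_k(q_i)-\gamma q_i'$. They start from $q$ with velocities $p$ and $p+te$, and they reach $\Oo$ at times $s_1$ and $s_2$. For $0\leq s\leq s_1$ we have $\dist(q_1(s),S)\geq c(s_1-s)$, and therefore
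$$|\nabla\lambda_k(q_2(s))-\nabla\lambda_k(q_1(s))|\leq C\,\frac{|q_2(s)-q_1(s)|}{s_1-s}.$$
This follows from the bound on the Hessian if $|q_2-q_1|\leq\frac12\dist(q_1,S)$, and from the bound on the gradient otherwise. Let $\Lambda=\sup_{0<s\leq s_1}|q_2(s)-q_1(s)|/s$. Integrating twice gives
$$|q_2(s)-q_1(s)-ste|\leq Cs^2(|t|+\Lambda).$$
Hence $\Lambda\leq2|t|$ and $q_2(s_1)-q_1(s_1)=s_1t(e+O(\delta))$. Passing through the point $q_2(s_1)$, we obtain
$$w(q_2(s_2))-w(q_1(s_1))=s_1t\big(dw(x_*)e+\varsigma_1\big)+(s_2-s_1)\big(dw(x_*)p_*+\varsigma_2\big),$$
with $\varsigma_1,\varsigma_2$ small. The left-hand side is $O(M\sqrt\eps)$, and the vectors $dw(x_*)e$ and $dw(x_*)p_*$ are independent. This proves \eqref{eq:transv}.

{\bf Third step: conclusion.} Write $p=p'+te$ with $p'\perp e$. By \eqref{eq:transv}, for each $(q,p')$ the set of $(s,t)\in[\delta,2\delta]\times\R$ such that $(q,p'+te)\in\Oo_s$ has area at most $C_{M,\delta}\,\eps$. This set is empty when $(q,p')$ is outside a fixed bounded set $\mathcal B$. The Jacobian of $z_0\mapsto z(s)$ is $e^{\gamma ds}$. So the quantity in \eqref{eq:goal} is at most
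$$C_{M,\delta}\int_{\mathcal B}\sup_t\tilde u(q,p'+te)\,dq\,dp'\leq C'_{M,\delta}\,\|\tilde u\|_{L^2}^{1/2}\,\|\nabla_p\tilde u\|_{L^2}^{1/2},$$
which tends to $0$.
\end{dem}

\subsection{Proof of Proposition~\ref{prop:in}}

By \eqref{eq:stat} and \eqref{eq:G}, $\|LX_k\|\leq C\sqrt\eps$. Hence $\|\Pp_sX_k-X_k\|\leq C\sqrt\eps$ for $s\leq1$, and \eqref{eq:KS} gives
\begin{equation}\label{eq:sub}
X_k^2\leq2(\Pp_sX_k)^2+C\eps\leq C\,\Pp_s(X_k^2)+C\eps .
\end{equation}
We can write $\Gamma(0)=\Gamma^\flat*\Phi$, where $\Gamma^\flat$ is a normal density centred at $z_0$, with covariance between $\Sigma(0)/2$ and $\Sigma(0)$. Thus $B_0\geq0$, $\Tr B_0=1$, and
\begin{equation}\label{eq:low}
\Tr(X_k^2B_0)=\int\Gamma^\flat\,\tr\big(\Pi_k(q_0)(X_k^2)^\flat\big)\,dz\geq\int\Gamma^\flat\,|X_k^\flat\,\Pi_k(q_0)|^2dz .
\end{equation}
We test \eqref{eq:sub} against $B_0$, average over $s\in[\delta,2\delta]$, and integrate over $z_0\in\Oo$. Lemmas~\ref{lem:back} and~\ref{lem:trace} give
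$$\limsup_{\eps\to0}\ \frac1\eps\int_\Oo\Tr(X_k^2B_0)\,dz_0\leq C(M^{-1}+\delta).$$
The left-hand side does not depend on $\delta$, so we let $\delta\to0$.

Consider the box $|q-q_0|\leq\sqrt\eps$, $|p-p_0|\leq\eps^{1/4}$. On it, $\Gamma^\flat$ is at least a constant times the inverse of the volume of the box, and $\Pi_k(q_0)=\Pi_k(q)+O(1/M)$. Let $\Uu'\Subset\Uu$. If $(x,p)\in\Uu'$ and $|y+Mp^\perp|\leq R_0$, then for small $\eps$ every $z_0$ whose box contains $(x+\sqrt\eps y,p)$ lies in $\Oo$. By \eqref{eq:low}, Fubini's theorem and weak lower semicontinuity,
$$\int_{\Uu'}\int_{|y+Mp^\perp|\leq R_0}\big|\big(\nu-f_ke^{-\beta h(x,p)}\big)\Pi_k(x,y)\big|^2dy\,d\sigma\,dp\leq\frac CM .$$
The matrix $h(x,p)$ commutes with $U(s)$. By Lemma~\ref{lem:transport}, the integrand at $y=y(s)$ equals
$$\big|\big(\nu_0-f_ke^{-\beta h(x,p)}\big)\,U(s)^*\Pi_k(x,y(s))U(s)\big|^2 ,$$
and the domain contains $\{|\eta|\leq R_0/2,\ |s+M|\leq c\}$. Letting $M\to\infty$, we get $\nu_0\Pi_k^-=f_ke^{-\beta E_k}\Pi_k^-$ almost everywhere on $\Uu'\times\{|\eta|\leq R_0/2\}$. Since $x_*,p_*,R_0$ and $k$ are arbitrary, and $\sum_k\Pi_k^-=\Id$, the proposition follows. \hfill$\Box$

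\section{The rate equations}\label{sec:end}

\subsection{The stationary problem}

We show that \eqref{eq:stat} implies, along the chosen subsequence,
\begin{equation}\label{eq:concl}
\Tr(\Pi_jX)\longrightarrow f_jZ_j,\qquad\Tr(\Pi_jY)\longrightarrow\sum_{k\neq j}K_{jk}(f_k-f_j).
\end{equation}
For fixed $r$, Proposition~\ref{prop:eq} gives $\Tr(XB_j^r)\to f_j\int\chi_re^{-\beta E_j}dz$, the tails being controlled by Lemma~\ref{lem:test}. The first limit follows from \eqref{eq:p1} on letting $r\to0$.

For the second limit, take $r=M\sqrt\eps$ with $M\geq1$ fixed. Lemma~\ref{lem:proj} gives
$$\Tr(\Pi_jY)=\eps^{-1/2}\Tr(XL^*B_j^r)+o(1)=\eps^{-1}\Tr\big(X\op(\sqrt\eps\,(p\cdot\nabla\chi_r)\Pi_j)\big)+O(M^{-1})+o(1).$$
By (A) and Lemma~\ref{lem:test}, we may insert compactly supported cutoffs in $p$ and in $q\in\R^d\setminus(S\setminus S_c)$, with an error which is arbitrarily small as $\eps\to0$. Then \eqref{eq:two} applies. We remove the cutoffs by \eqref{eq:alpha} and find that the main term converges to
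$$\int\tr\big(\nu\,\Pi_j(x,y)\big)\,p^\perp\cdot\nabla_y\big[\chi(g_x(y)/M)\big]\,dy\,dp\,d\sigma(x).$$
By Lemma~\ref{lem:transport}, \eqref{eq:LZflux} and \eqref{eq:alpha}, this equals
$$\int\tr\big(\nu_0(\Pi_j^+-\Pi_j^-)\big)\,|p^\perp|\,d\eta\,dp\,d\sigma(x)+O(M^{-1}).$$
Now $\sum_kT_{jk}=1$, and $E_k(x,p)=E_j(x,p)$ whenever $T_{jk}\neq0$. Proposition~\ref{prop:in} therefore gives
$$\tr\big(\nu_0(\Pi_j^+-\Pi_j^-)\big)=e^{-\beta E_j(x,p)}\sum_{k\neq j}T_{jk}(f_k-f_j).$$
Letting $M\to\infty$ proves \eqref{eq:concl}.

\subsection{Proof of Theorem~\ref{theo:main}}

Let $\theta\in C_c^\infty(\R,[0,1])$ be equal to $1$ near $0$. By the energy bound, $\theta(H/E)\rho^\eps(0)\theta(H/E)$ differs from $\rho^\eps(0)$ by $O(E^{-1/2})$ in the norm $\|\cdot\|_1$. It has a Schwartz kernel and is bounded above by $C_EG$. The semigroup $\Pp_t$ contracts $\|\cdot\|_1$, and the statement is linear in the data. It is therefore enough to treat data with Schwartz kernels such that $0\leq\rho^\eps(0)\leq CG$ and whose populations converge.

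Put $\rho(\tau)=\rho^\eps(\tau/\sqrt\eps)$. By Lemma~\ref{lem:super}, $\rho(\tau)$ is dominated, uniformly for bounded $\tau$. We apply Lemma~\ref{lem:proj} with $r=\sqrt\eps$. The function $\Tr(\rho(\tau)B_j^r)$ has a bounded derivative in $\tau$, and it differs from $\Tr(\Pi_j\rho(\tau))$ by $o(1)$. Along a subsequence, the populations thus converge locally uniformly to Lipschitz functions $n_j(\tau)$ with the prescribed initial values.

For a real function $\phi\in C_c^\infty((0,\infty))$, the operators
$$X=\int\phi(\tau)\rho(\tau)\,d\tau,\qquad Y=-\int\phi'(\tau)\rho(\tau)\,d\tau$$
satisfy \eqref{eq:stat}. By \eqref{eq:concl},
$$f_jZ_j=\int\phi\,n_j\,d\tau,\qquad-\int\phi'\,n_j\,d\tau=\sum_{k\neq j}K_{jk}(f_k-f_j).$$
This is the weak form of \eqref{eq:rate}. Its solution is unique, so the whole family converges. The statement on Wigner functions is Proposition~\ref{prop:eq} applied to $X$. \hfill$\Box$

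\appendix
\section{Appendix: Generic potentials and the threshold for $\gamma$}

{\bf Assumption (A) for generic potentials.} The real symmetric matrices with prescribed multiplicities of eigenvalues form a submanifold. Suppose that $V$ is real symmetric and transverse to all these submanifolds, which is generic by Thom's theorem. Suppose also that $g\geq c>0$ outside a compact set.

Near a point of $S$, we block-diagonalize $V$ smoothly according to the eigenspaces at that point. Transversality means that the map sending $q$ to the traceless parts of the blocks is a submersion. Up to a constant, volumes in $q$ are then bounded by volumes in the space of these traceless blocks. In that space, the gaps between consecutive eigenvalues have a joint density given by a product of Vandermonde determinants. This density is locally bounded by a constant times the product of the gaps.

Hence the set where a given gap is less than $r$ has volume $O(r^2)$. The subset where another gap is less than $\theta$ has volume $O(r^2\theta^2)$. A point where exactly one gap vanishes is conical, so on the $\theta$-neighbourhood of $S\setminus S_c$ two gaps are $O(\theta)$. Both conditions in (A) follow.

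\medskip
\noindent{\bf Proof of Proposition~\ref{prop:sharp}.} The eigenvalue $\lambda_+=\frac12|q|^2+|q|$ is radial, so its Hamiltonian flow preserves $q\wedge p=q_1p_2-q_2p_1$. Let $a$ be a smooth compactly supported function of $(E_+,q\wedge p)$ which vanishes near $q\wedge p=0$. Its support avoids $q=0$. By \eqref{eq:adiab} and the Calder\'on-Vaillancourt theorem,
$$L^*\op(b_+[a])=\gamma\op\big((D^*a)\Pi_+\big)+O(\eps)$$
in operator norm. Put $I(a,\tau)=\Tr\big(\rho^\eps(\tau/\sqrt\eps)\op(a\Pi_+)\big)$. Since $\gamma\leq C\sqrt\eps$,
\begin{equation}\label{eq:I}
|I(a,\tau)-I(a,0)|\leq C\int_0^\tau|I(D^*a,\tau')|\,d\tau'+o(1).
\end{equation}
Choose two such functions $a_1,a_2$ with values in $[0,1]$, with $a_1=1$ on some open set and $a_2=1$ near the support of $a_1$. Let $\rho^\eps(0)$ be the normalized multiple of $\op(a_0\Pi_+)^2$, where $a_0\in C_c^\infty$ is real, nonzero and supported in $\{a_1=1\}$. These data satisfy the hypotheses of Theorem~\ref{theo:main}, and $I(a_i,0)\to1$.

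By \eqref{eq:I}, $I(a_1,\tau)\geq1-C\tau-o(1)$. Since $\pm(D^*a_2)\Pi_+\leq C(\Id-a_1\Pi_+)$, the sharp G\aa rding inequality gives $|I(D^*a_2,\tau)|\leq C\tau+o(1)$. A second use of \eqref{eq:I} yields $I(a_2,\tau)\geq1-C'\tau^2-o(1)$. Finally $\op(a_2\Pi_+)\leq\Pi_++o(1)$, which proves the claim. \hfill$\Box$

\end{document}
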